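\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\intt}{int}
\newcommand{\RR}{\mathbb R}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\ee}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Uniqueness of smoothest interpolants]{The uniqueness problem of Pinkus\\ for smoothest interpolation with free nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1988 Pinkus studied the functions which take a prescribed sequence of values at unspecified points and whose $r$th derivative has least $L_p$ norm. He proved uniqueness for $p=\infty$ and gave necessary conditions for finite $p$. For $1<p<\infty$, uniqueness has been known when $r=2$, and when $r=3$, $p=2$.

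We prove uniqueness for all $r\ge2$ and all $1<p<\infty$, and we show that the necessary conditions are sufficient. The result extends to general convex integrands and to boundary conditions of Hermite type.

The proof follows the homeomorphism method recently applied by Nagy, R\'ev\'esz and Szokol to the Bernstein and Erd\H os Conjectures. We obtain local injectivity by sliding one spline along another, and properness from a first integral.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers a question of Pinkus \cite{P88,P97} on optimal interpolation nodes. Given $r\ge2$, $1<p<\infty$ and real numbers $e_0,\dots,e_n$, consider the problem
\begin{equation}\label{problem}
\text{minimize } \|f^{(r)}\|_p \quad\text{subject to}\quad f(x_i)=e_i\quad(i=0,\dots,n),
\end{equation}
where both the function $f\in W_p^r[0,1]$ and the nodes $0\le x_0<\dots<x_n\le1$ may vary. The question is whether the solution is unique. One assumes $n\ge r$, since otherwise a polynomial of degree less than $r$ interpolates at any nodes. One also assumes that the data \emph{oscillate}, that is, $(e_{i+1}-e_i)(e_i-e_{i-1})<0$ for $0<i<n$, since intermediate values are taken automatically.

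For fixed nodes the problem is convex and its solution is classical; see de Boor \cite{dB}. Pinkus \cite{P88} solved the free node problem for $p=\infty$, including uniqueness. For finite $p$ he found necessary conditions: the outer nodes are $0$ and $1$, and the minimal interpolant is strictly monotone between consecutive nodes. Uniqueness for $r=p=2$ had been proved by Marin \cite{Marin}, who was interested in the parametrization of spline curves. The case $r=2$, $1<p<\infty$ is due to Rademacher and Scherer and to Uluchev \cite{U}, and the latter also settled $r=3$, $p=2$. Pinkus posed the general case as an open problem in \cite{P97}. More recently, Ivanova and Uluchev \cite{IU} proved uniqueness for a version with boundary conditions, again for $r=3$, $p=2$. We refer to \cite{P97,IU} for this history. We know of no earlier uniqueness theorem with $r\ge4$ and $1<p<\infty$. The endpoint $p=1$, which has to be posed for measures \cite{P88}, is not considered here.

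We work in a more general setting. Fix integers
\begin{equation}\label{param}
r\ge2,\qquad n\ge2,\qquad 1\le\alpha,\beta\le r,\qquad n+\alpha+\beta\ge r+2 .
\end{equation}
Let $W$ be the space of functions $f$ on $[0,1]$ with $f^{(r-1)}$ absolutely continuous and
\[
f^{(j)}(0)=0\quad(1\le j<\alpha),\qquad f^{(j)}(1)=0\quad(1\le j<\beta).
\]
For $\alpha=\beta=1$ there are no boundary conditions. The last inequality in \eqref{param} says that the interpolation and boundary conditions together number more than $r$. Let $\Phi\in C^1(\RR)$ satisfy $\Phi(0)=\Phi'(0)=0$, and assume that $\Phi'$ is an increasing homeomorphism of $\RR$ onto itself. The main example is $\Phi(s)=|s|^p$. Put
\[
J(f):=\int_0^1\Phi(f^{(r)}),\qquad \psi:=(\Phi')^{-1},\qquad \Psi(s):=\int_0^s\psi .
\]
The node systems form the open simplex
\[
S:=\{\xx=(x_0,\dots,x_n):\ 0=x_0<x_1<\dots<x_n=1\}
\]
of dimension $n-1$, and we write $I_i:=[x_{i-1},x_i]$. With $\sigma_i:=(-1)^{n-i}$, the data range over the open convex set
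\[
D:=\{\ee\in\RR^{n+1}:\ d_i:=\sigma_i(e_i-e_{i-1})>0,\ i=1,\dots,n\}.
\]
We call $d_1,\dots,d_n$ the \emph{amplitudes} of $\ee$. Oscillating data of the other orientation reduce to these on replacing $f$ by $-f$ and $\Phi(s)$ by $\Phi(-s)$. The quantity to be minimized over $\xx\in S$ is
\[
E(\xx,\ee):=\inf\{J(f):\ f\in W,\ f(x_i)=e_i,\ i=0,\dots,n\}.
\]

Our main result, Theorem~\ref{th:main}, states that for every $\ee\in D$ the function $E(\cdot,\ee)$ has exactly one critical point in $S$. This point is the global minimum, and it is characterized by the monotonicity of the minimal interpolant on each $I_i$. In particular, \eqref{problem} has a unique solution for all $r\ge2$ and $1<p<\infty$ (Corollary~\ref{c:pinkus}).

The plan of the proof comes from the work of Nagy, R\'ev\'esz and Szokol \cite{NRS} on Lagrange interpolation with the Hermite weight, which develops \cite{dBP,RS}. There the classical Jacobian degenerates on part of the simplex. The authors therefore single out a regular set containing all optimal systems. They obtain uniqueness from connectedness, properness and Hadamard's theorem, applied on a suitably restricted domain. Our regular set $X$ consists of the pairs $(\xx,\ee)$ satisfying the necessary conditions of Pinkus. We prove that $X$ is homeomorphic to $\RR^{n+1}$, and that the projection of $X$ to $D$ is locally injective and proper.

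These three steps need arguments different from those of \cite{NRS}, because our interpolants depend nonlinearly on the data and $\psi$ need not be differentiable. Several of the tools have a long history. Our count of sign changes is of Budan--Fourier type. Comparison of a spline with a translate, and topological proofs of uniqueness, are familiar from the theory of optimal quadrature \cite{B,Z}. Translating one solution until it touches another is the sliding method for elliptic equations \cite{BN}. The first integral in Section~\ref{s:proper} is the classical one of an autonomous variational problem.

\section{Smoothest interpolation with fixed nodes}

\begin{definition}
For $\xx\in S$, let $G(\xx)$ be the space of those $g\in C^{r-2}[0,1]$ which are polynomials of degree less than $r$ on each $I_i$ and satisfy
\[
g^{(j)}(0)=0\quad(0\le j<r-\alpha),\qquad g^{(j)}(1)=0\quad(0\le j<r-\beta).
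\]
A function $f\in W\cap C^r[0,1]$ is a \emph{natural spline} with nodes $\xx$ if $g:=\Phi'(f^{(r)})$ belongs to $G(\xx)$. The constant value of $(-1)^{r-1}g^{(r-1)}$ on $\intt I_i$ is denoted by $\gamma_i=\gamma_i(f)$.
\end{definition}

Let $f$ be a natural spline and $u\in W$. For $1\le j\le r-1$ the product $g^{(j-1)}u^{(r-j)}$ vanishes at $0$ and at $1$. Hence integration by parts gives
\begin{equation}\label{parts}
\int_0^1 gu^{(r)}=(-1)^j\int_0^1 g^{(j)}u^{(r-j)}=\sum_{i=1}^n\gamma_i\,\bigl(u(x_i)-u(x_{i-1})\bigr)\qquad(0\le j\le r-1).
\end{equation}
By the strict convexity of $\Phi$ it follows that
\begin{equation}\label{convex}
J(f+u)-J(f)\ge\sum_{i=1}^n\gamma_i\,\bigl(u(x_i)-u(x_{i-1})\bigr),
\end{equation}
with equality only if $u^{(r)}=0$ almost everywhere. The next lemma is standard in the $L_p$ case (cf.\ \cite{dB}); we include a proof for our setting.

\begin{lemma}\label{l:fixed}
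For each $(\xx,\ee)\in S\times\RR^{n+1}$ there is exactly one natural spline $f=f_{\xx,\ee}$ with nodes $\xx$ and values $f(x_i)=e_i$. It is the only function attaining $E(\xx,\ee)$. Both $f\in C^r[0,1]$ and the coefficients of the polynomial pieces of $g$ depend continuously on $(\xx,\ee)$.
\end{lemma}

\begin{proof}
Let $T$ be the sequence of nodes, with $0$ repeated $\alpha$ times and $1$ repeated $\beta$ times. It has more than $r$ terms. Choose a polynomial $P\in W$ with $P(x_i)=e_i$. Since $\Psi$ grows superlinearly, the functional $\int_0^1(\Psi(g)-gP^{(r)})$ attains its minimum on the finite dimensional space $G(\xx)$. At a minimum point $g$, the function $\psi(g)-P^{(r)}$ is orthogonal to $G(\xx)$.

Let $u$ be an $r$-fold integral of this function. The B-splines of order $r$ on $T$ belong to $G(\xx)$, so the $r$th divided differences of $u$ at consecutive points of $T$ vanish. After subtracting a polynomial of degree less than $r$, we may therefore assume that $u$ vanishes on $T$, with multiplicities. Then $f:=P+u$ is a natural spline with the required values.

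By \eqref{convex}, any such natural spline attains $E(\xx,\ee)$, and any other minimizer differs from it by a polynomial of degree less than $r$. This polynomial vanishes on $T$, so it is zero.

Now let $(\xx,\ee)$ range over a compact set. By \eqref{parts} with $u=f$ and the equivalence of norms on polynomials, $\int g\psi(g)\le C\int|g|$. As $s\psi(s)\ge(C+1)|s|-C'$, the pieces of $g$ are bounded. The function $f$ is the $r$-fold integral of $\psi(g)$ from $0$ plus a polynomial of degree less than $r$, and the conditions on $T$ bound this polynomial too. Thus along any convergent sequence of pairs $(\xx,\ee)$ we can extract a subsequence on which all these coefficients converge. The limit is a natural spline for the limiting nodes and data. Its uniqueness gives continuity.
\end{proof}

\section{Counting sign changes}

\begin{definition}
A \emph{chain} on $[a,b]$ is a sequence of functions $v_1,\dots,v_{2r-1}$ such that $v_{2r-1}$ is a step function and, for $j\le 2r-2$, the function $v_j$ is continuous and piecewise $C^1$, with $\sign v_j'=\sign v_{j+1}$ outside a finite set.
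\end{definition}

The chain of a natural spline $f$ is
\[
(F_1,\dots,F_{2r-1}):=(f',\dots,f^{(r-1)},g,g',\dots,g^{(r-1)}).
\]
Here $F_{r-1}'=\psi(F_r)$. Since $\psi$ is strictly increasing, \emph{the difference of two such chains is again a chain}, even if their nodes differ or one of them is translated. The boundary conditions read $F_j(0)=0$ for $j\in Z_0$ and $F_j(1)=0$ for $j\in Z_1$, where
\[
Z_0:=\{1,\dots,\alpha-1\}\cup\{r,\dots,2r-1-\alpha\},\qquad
Z_1:=\{1,\dots,\beta-1\}\cup\{r,\dots,2r-1-\beta\}.
\]
Each of these sets consists of $r-1$ elements of $\{1,\dots,2r-2\}$.

Let $j\le2r-2$ and $s<t$. If $v_j(t)-v_j(s)\ne0$, then $v_{j+1}$ has the sign of this difference at some point of continuity in $(s,t)$. In particular, if $v_j(s)=v_j(t)$ and $v_j$ is not constant on $[s,t]$, then $v_{j+1}$ takes both signs in $(s,t)$. Also, if $v_1$ vanishes on an interval, then so do $v_2,\dots,v_{2r-2}$.

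We say that $v$ has an \emph{alternation of type $(N,\ve)$} on $(a,b)$, where $N\ge1$ and $\ve=\pm1$, if there are points of continuity $a<t_1<\dots<t_N<b$ with $\ve(-1)^{N-l}v(t_l)>0$ for all $l$. We call $N$ its length. Its last sign is $\ve$, and its first sign is $(-1)^{N-1}\ve$.

\begin{lemma}\label{l:rolle}
Let $(v_j)$ be a chain on $[a,b]$, and let $j\le2r-2$. Suppose that $v_j$ has an alternation of type $(N,\ve)$ with first sign $\de$. Let $\chi,\chi'\in\{0,1\}$, where $\chi=1$ is allowed only if $\de v_j(a)\le0$, and $\chi'=1$ only if $\ve v_j(b)\le0$. Then $v_{j+1}$ has an alternation of type
\[
\bigl(N-1+\chi+\chi',\ (-1)^{\chi'}\ve\bigr),
\]
provided that this length is positive. The conclusion also holds if one of the inner values $v_j(t_2),\dots,v_j(t_{N-1})$ is zero instead of having the prescribed sign.
\end{lemma}

\begin{proof}
Adjoin $a$ to the points $t_l$ if $\chi=1$, and adjoin $b$ if $\chi'=1$. The increments of $v_j$ between consecutive points are nonzero and alternate in sign. The last one has sign $(-1)^{\chi'}\ve$.
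\end{proof}

Let $\chi_j$ and $\chi_j'$ be the indicators of $j\in Z_0$ and $j\in Z_1$, respectively. Define
\[
N_1:=n,\quad N_{j+1}:=N_j-1+\chi_j+\chi_j',\qquad
\ve_1:=1,\quad \ve_{j+1}:=(-1)^{\chi_j'}\ve_j,
\]
and $\de_j:=(-1)^{N_j-1}\ve_j$. Then $\de_{j+1}=-(-1)^{\chi_j}\de_j$, and
\[
N_r=n+\alpha+\beta-r-1\ge1,\qquad N_{2r-1}=n,\qquad \ve_{2r-1}=(-1)^{r-1}.
\]
The sequence $N_j$ is concave on $1\le j\le r$ and on $r\le j\le2r-1$. Hence $N_j\ge1$ for all $j$.

\begin{lemma}\label{l:count}
Let $(v_j)$ be a chain on $[a,b]$ with $\ve_jv_j(b)\le0$ for $j\in Z_1$.
\begin{itemize}
\item[a)] Let $\nu\in\{0,1\}$, and assume $(-1)^\nu\de_jv_j(a)\le0$ for $j\in Z_0$. If $v_j$ has an alternation of type $(N_j+\nu,\ve_j)$ for one index $j$, then this holds for all larger indices. In particular, $(-1)^{r-1}v_{2r-1}$ then has an alternation of type $(n+\nu,1)$.
\item[b)] Assume $v_j(a)=0$ for all $j\le2r-2$. If $v_1$ has an alternation of type $(m,1)$, then $(-1)^{r-1}v_{2r-1}$ has one of type $(m+r-1,1)$.
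\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:rolle} repeatedly, with $(\chi,\chi')=(\chi_j,\chi_j')$ in a) and with $(\chi,\chi')=(1,\chi_j')$ in b).
\end{proof}

Note that when a boundary value is zero, Lemma~\ref{l:rolle} lets us use that endpoint whatever the signs of the alternation are.

\begin{lemma}\label{l:signs}
Let $(\xx,\ee)\in S\times D$, and let $(F_j)$ be the chain of $f_{\xx,\ee}$. Then
\begin{itemize}
\item[a)] $\sigma_i\gamma_i>0$ for $i=1,\dots,n$;
\item[b)] each of $F_1,\dots,F_{2r-2}$ has a zero in $[0,1]$;
\item[c)] there are $\rho>0$ and a neighborhood of $(\xx,\ee)$ throughout which
\[
\de_jF_j\ge0\ \text{ on }[0,\rho],\qquad \ve_jF_j\ge0\ \text{ on }[1-\rho,1]\qquad(1\le j\le2r-1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By the mean value theorem, $F_1$ has an alternation of type $(n,1)$. By Lemma~\ref{l:count}~a), each $F_j$ has one of type $(N_j,\ve_j)$. Since $F_{2r-1}$ has only $n$ steps, a) follows. For $j\le2r-2$, the inequality $N_{j+1}\ge1$ shows that $N_j\ge2$ or $j\in Z_0\cup Z_1$. Either way $F_j$ has a zero, which proves b).

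Next we claim that
\begin{equation}\label{strictends}
\de_jF_j(0)>0\quad(j\notin Z_0),\qquad \ve_jF_j(1)>0\quad(j\notin Z_1).
\end{equation}
For $j=2r-1$ this is part of a). If it failed for a smaller $j$, we could use one more endpoint in the $j$th application of Lemma~\ref{l:rolle}. All later applications use only boundary zeros, so $F_{2r-1}$ would have an alternation of length $n+1$. This is impossible.

By \eqref{strictends} and Lemma~\ref{l:fixed}, we can choose $\rho$ and a neighborhood so that the first inequality of c) holds for $j\notin Z_0$ and the second for $j\notin Z_1$. The remaining ones follow by downward induction. Indeed, for $j\in Z_0$ we have $F_j(0)=0$ and $\de_{j+1}=\de_j$, while for $j\in Z_1$ we have $F_j(1)=0$ and $\ve_{j+1}=-\ve_j$.
\end{proof}

\section{Derivatives of the minimal value}

The following formula plays the part of the formula for the derivatives of the interval maxima in \cite{NRS}. Put $\lambda_i:=\gamma_i-\gamma_{i+1}$ for $1\le i\le n-1$. By Lemma~\ref{l:signs},
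\begin{equation}\label{lambda}
\sigma_i\lambda_i>0\qquad\text{whenever }\ee\in D.
\end{equation}

\begin{proposition}\label{p:derivative}
The function $E(\cdot,\ee)$ is continuously differentiable on $S$. With $f=f_{\xx,\ee}$,
\[
\frac{\partial E}{\partial x_i}(\xx,\ee)=-\lambda_i(f)\,f'(x_i)\qquad(i=1,\dots,n-1).
\]
\end{proposition}

\begin{proof}
Let $h=f_{\yy,\ee}$. Apply \eqref{convex} at $f$ and at $h$, and sum by parts. Since $f(x_i)=h(y_i)$, we get
\[
\sum_{i=1}^{n-1}\lambda_i(f)\bigl(h(x_i)-h(y_i)\bigr)\le J(h)-J(f)\le\sum_{i=1}^{n-1}\lambda_i(h)\bigl(f(x_i)-f(y_i)\bigr).
\]
By Lemma~\ref{l:fixed}, both bounds equal $-\sum_i\lambda_i(f)f'(x_i)(y_i-x_i)+o(\|\yy-\xx\|)$ as $\yy\to\xx$. The same lemma gives continuity of the derivative.
\end{proof}

\begin{lemma}\label{l:gaps}
There is a constant $C_\Phi$ such that for all $(\xx,\ee)\in S\times D$,
\[
d_i\le(x_i-x_{i-1})\bigl(E(\xx,\ee)+C_\Phi\bigr)\qquad(i=1,\dots,n).
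\]
Consequently, $E(\cdot,\ee)$ attains its minimum on $S$ for each $\ee\in D$.
\end{lemma}

\begin{proof}
Choose $C_\Phi$ with $|s|\le\Phi(s)+C_\Phi$, and let $f=f_{\xx,\ee}$. By Lemma~\ref{l:signs}~b), each of $f',\dots,f^{(r-1)}$ has a zero. Hence $\|f'\|_\infty\le\int|f^{(r)}|\le J(f)+C_\Phi$, which gives the inequality. It shows that the sublevel sets of the continuous function $E(\cdot,\ee)$ are compact.
\end{proof}

\section{The regular set and its structure}

\begin{definition}
The \emph{regular set} is
\[
X:=\{(\xx,\ee)\in S\times D:\ f_{\xx,\ee}'(x_i)=0,\ i=1,\dots,n-1\}.
\]
The \emph{data map} $\Gamma:X\to D$ is given by $\Gamma(\xx,\ee):=\ee$.
\end{definition}

By \eqref{lambda} and Proposition~\ref{p:derivative}, a pair in $S\times D$ belongs to $X$ exactly when $\xx$ is a critical point of $E(\cdot,\ee)$. The set $X$ is closed in $S\times D$, and it is nonempty by Lemma~\ref{l:gaps}. We describe it by fixing the nodes and asking for which data they are critical.

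\begin{lemma}\label{l:compare}
Let $f$ and $h$ be natural splines with the same nodes $\xx$. Assume that $u:=f-h$ is not constant and that $u'(x_i)=0$ for $i=1,\dots,n-1$. Then there is $\theta=\pm1$ such that, for $i=1,\dots,n$, the function $\theta\sigma_iu$ is strictly increasing on $I_i$ and
\[
\theta\sigma_i\bigl(\gamma_i(f)-\gamma_i(h)\bigr)>0 .
\]
\end{lemma}

\begin{proof}
Let $(v_j)$ be the difference of the two chains, so that $v_1=u'$.

First we show that $v_1$ does not vanish identically on any $I_i$. Otherwise, let $[a,b]$ be a maximal union of consecutive intervals $I_i$ on each of which $v_1\not\equiv0$, and let $m\ge1$ be their number. One endpoint adjoins an interval where $v_1\equiv0$. We assume that it is $a$, the other case being symmetric. Then $v_j(a)=0$ for all $j\le2r-2$. Moreover $v_j(b)=0$ for at least $r-1$ of these indices, whether $b=1$ or $b<1$.

The function $v_2$ takes both signs in each of the first $m-1$ intervals. It takes at least one sign in the last interval, and both if $v_1(b)=0$. Choosing points from right to left, we find an alternation of $v_2$ of length $m$, or of length $m+1$ if $v_1(b)=0$. In each further application of Lemma~\ref{l:rolle} the length is preserved, and it grows by one whenever $v_j(b)=0$. So $v_{2r-1}$ has an alternation of length at least $m+r-1>m$ on $(a,b)$. This is impossible, as it has only $m$ steps there.

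It follows that $v_1$ vanishes on no subinterval of $I_i$ either. Otherwise the polynomial $v_r$ would vanish on $I_i$, so $u$ would be a polynomial on $I_i$, and hence constant there.

Now suppose that $v_1(s)$ and $v_1(t)$ have the same nonzero sign, say positive, for some $s\in\intt I_k$ and $t\in\intt I_{k+1}$. Then $v_2$ is negative at a point of $(s,x_k)$ and positive at a point of $(x_k,t)$. To the left of $s$ we know $k-1+\chi_1$ zeros of $v_1$, namely $x_{k-1},\dots,x_1$, and $x_0$ if $\chi_1=1$. If this list is nonempty, then $v_2$ is positive somewhere in $(x_{k-1},s)$, and it takes both signs between any two consecutive zeros of the list. Hence our two points extend to the left by $k-1+\chi_1$ alternating points. In the same way they extend to the right by $n-1-k+\chi_1'$ points.

Thus $v_2$ has an alternation of length $n+\chi_1+\chi_1'=N_2+1$. By Lemma~\ref{l:rolle} and the boundary zeros, $v_{2r-1}$ has one of length $n+1$, again a contradiction.

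Since $n\ge2$, we conclude that $\theta\sigma_iv_1\ge0$ on $I_i$ for all $i$, with a common sign $\theta$. This gives the strict monotonicity. Finally, $\theta v_1$ has an alternation of type $(n,1)$, and Lemma~\ref{l:count}~a) gives the assertion about the $\gamma_i$.
\end{proof}

Taking $h=0$, we obtain the monotonicity property found by Pinkus.

\begin{corollary}\label{c:monotone}
If $(\xx,\ee)\in X$, then $\sigma_if_{\xx,\ee}$ is strictly increasing on $I_i$ for $i=1,\dots,n$.
\end{corollary}

\begin{proposition}\label{p:cell}
Let $L(\xx,\ee):=\sum_{i=1}^n\sigma_i\gamma_i(f_{\xx,\ee})$. Then $(\xx,\ee)\mapsto(\xx,e_0,L(\xx,\ee))$ is a homeomorphism of $X$ onto $S\times\RR\times(0,\infty)$. In particular, $X$ is homeomorphic to $\RR^{n+1}$.
\end{proposition}

\begin{proof}
Writing $f=f_{\xx,\ee}$, define a continuous map of $S\times\RR^{n+1}$ into itself by
\[
\Theta(\xx,\ee):=\bigl(\xx,\ e_0,\ L(\xx,\ee),\ f'(x_1),\dots,f'(x_{n-1})\bigr).
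\]
If two pairs have the same image, then Lemma~\ref{l:compare} and the equality of the values of $L$ force their splines to differ by a constant. This constant is zero, because the values $e_0$ agree. So $\Theta$ is injective. By invariance of domain, it is a homeomorphism onto an open set $\Omega$.

Put $Y:=S\times\RR\times(0,\infty)\times\{0\}^{n-1}$. Lemma~\ref{l:signs}~a) gives $X\subset\Theta^{-1}(Y)$, and Lemma~\ref{l:compare} with $h=0$ gives the reverse inclusion. Hence $\Theta(X)=\Omega\cap Y$ is nonempty and relatively open in $Y$.

Suppose that the images of a sequence in $X$ converge to a point of $Y$. Along this sequence $L=\sum|\gamma_i|$ is bounded, and so is $F_{2r-1}$. By Lemma~\ref{l:signs}~b), successive integration shows that $F_{2r-2},\dots,F_1$ are uniformly bounded. Since $e_0$ is bounded, so is $\ee$. A subsequence therefore converges in $S\times\RR^{n+1}$, and the limit of the images belongs to $\Omega$. Thus $\Theta(X)$ is also closed in the connected set $Y$, and $\Theta(X)=Y$.
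\end{proof}

\section{Local injectivity of the data map}\label{s:slide}

The next proposition takes the place of the nonsingularity of a Jacobian.

\begin{proposition}\label{p:slide}
Every point of $X$ has a neighborhood in $X$ on which $\Gamma$ is injective.
\end{proposition}

\begin{proof}
Take $\rho$ and a neighborhood $U$ of the given point as in Lemma~\ref{l:signs}~c). After decreasing $\rho$ and then $U$, we may assume that consecutive nodes of any system in $U$ are more than $\rho$ apart, and that any two systems in $U$ differ by less than $\rho/2$ in each coordinate.

Suppose that $(\xx,\ee),(\yy,\ee)\in X\cap U$ and $\xx\ne\yy$. Interchanging them if necessary, we have $s:=\max_i(x_i-y_i)\in(0,\rho/2)$. Put
\[
f:=f_{\xx,\ee},\qquad h(t):=f_{\yy,\ee}(t-s),\qquad z_i:=y_i+s .
\]
Then $h$ has the nodes $z_i$, and
\[
x_i\le z_i<x_{i+1}\quad(0\le i\le n-1),\qquad x_k=z_k\ \text{ for some }1\le k\le n-1 .
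\]
Let $(F_j)$ and $(H_j)$ be the chains of $f$ and $h$. On the common interval $[s,1]=[z_0,x_n]$ consider
\[
u:=f-h,\qquad v_j:=F_j-H_j,\qquad V:=(-1)^{r-1}v_{2r-1}.
\]
We have $H_j(s)=0$ for $j\in Z_0$ and $F_j(1)=0$ for $j\in Z_1$. Hence Lemma~\ref{l:signs}~c) gives
\begin{equation}\label{ends}
-\de_jv_j(s)\le0\quad(j\in Z_0),\qquad \ve_jv_j(1)\le0\quad(j\in Z_1).
\end{equation}

\emph{Step 1: an upper bound for $V$.} We claim that, for $0\le l\le n-1$,
\begin{equation}\label{upper}
\text{an alternation of $V$ of type $(N,1)$ on $(z_l,1)$ has }N\le n-l .
\end{equation}
For $l=n-1$ the function $V$ is constant there. Otherwise, its jumps in $(z_l,1)$ are $-\lambda_i(f)$ at $x_i$ and $\lambda_i(h)$ at $z_i$, for $l<i<n$; the two are added when $x_i=z_i$. List these terms in the order $x_{l+1},z_{l+1},\dots,x_{n-1},z_{n-1}$. By \eqref{lambda} their signs are
\[
\sigma_l,\ \sigma_{l+1},\sigma_{l+1},\ \dots,\ \sigma_{n-2},\sigma_{n-2},\ \sigma_{n-1}.
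\]
They form $n-l$ blocks of constant sign, and the last block is negative. An alternation of type $(N,1)$ yields $N-1$ terms of alternating signs, the last of them positive. Hence $N-1\le n-l-1$.

\emph{Step 2: zeros of $u$.} Let $1\le i\le n-1$. By Corollary~\ref{c:monotone},
\[
\sigma_iu(x_i)=\sigma_i\bigl(h(z_i)-h(x_i)\bigr)\ge0,\qquad
\sigma_iu(z_i)=\sigma_i\bigl(f(z_i)-f(x_i)\bigr)\le0,
\]
and both inequalities are strict unless $x_i=z_i$. Choose a zero $\xi_i\in[x_i,z_i]$ of $u$. Then $s<\xi_1<\dots<\xi_{n-1}<1$. At the common node we also have $u'(\xi_k)=0$. The same corollary gives
\[
\sigma_1u(s)=\sigma_1\bigl(f(s)-f(0)\bigr)>0,\qquad u(1)=h(1+s)-h(1)>0 .
\]
So $u'$ takes the sign $\sigma_0$ in $(s,\xi_1)$, and the sign $\sigma_n=1$ in $(\xi_{n-1},1)$.

\emph{Step 3: the case when $u$ vanishes identically on none of the intervals $[\xi_{i-1},\xi_i]$.} Now $u'$ takes both signs in each of them. Choose one point in each of the $n$ open intervals into which the $\xi_i$ divide $(s,1)$, and add the point $\xi_k$. We can do this so that the resulting points $t_0<\dots<t_n$ satisfy
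\[
\sigma_iv_1(t_i)>0\quad(i\ne k),\qquad t_k=\xi_k,\qquad v_1(t_k)=0 .
\]
Apart from one inner zero, this is an alternation of type $(n+1,1)$, with first sign $-\de_1$. By \eqref{ends} and the last sentence of Lemma~\ref{l:rolle}, $v_2$ has an alternation of type $(N_2+1,\ve_2)$. By Lemma~\ref{l:count}~a) with $\nu=1$, the function $V$ has one of type $(n+1,1)$. This contradicts \eqref{upper} with $l=0$.

\emph{Step 4: the remaining case.} Let $l\le n-1$ be the largest index with $u\equiv0$ on $[\xi_{l-1},\xi_l]$. This interval contains $x_l$, so Step 2 gives $x_l=z_l=\xi_l$. Hence $v_j(z_l)=0$ for all $j\le2r-2$. By the choice of $l$, the function $v_1$ takes both signs in $(\xi_{i-1},\xi_i)$ for $l<i<n$, and it is positive somewhere in $(\xi_{n-1},1)$. So it has an alternation of type $(n-l,1)$ on $(z_l,1)$. By Lemma~\ref{l:count}~b), $V$ has one of type $(n-l+r-1,1)$ there. Since $r\ge2$, this also contradicts \eqref{upper}.
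\end{proof}

\section{A first integral and properness}\label{s:proper}

We do not yet know that critical node systems are minimizers, so we cannot bound their values of $E$ by comparison with a test function. The following identity provides the bound instead.

\begin{lemma}\label{l:integral}
Let $(\xx,\ee)\in X$, $f=f_{\xx,\ee}$ and $g=\Phi'(f^{(r)})$. Then
\[
\mathcal H:=\Psi(g)+\sum_{j=1}^{r-1}(-1)^jg^{(j)}f^{(r-j)}
\]
is constant on $[0,1]$, and $(r-1)E(\xx,\ee)\le\mathcal H$.
\end{lemma}

\begin{proof}
Inside each $I_i$ the derivative of $\Psi(g)$ is $g'f^{(r)}$. The derivative of the sum telescopes to $-g'f^{(r)}+(-1)^{r-1}g^{(r)}f'$, and $g^{(r)}=0$. So $\mathcal H$ is constant inside each $I_i$. The only term which could jump at an inner node is $g^{(r-1)}f'$, and it does not, because $f'(x_i)=0$.

Integrating over $[0,1]$ and using \eqref{parts} with $u=f$, we find
\[
\mathcal H=\int_0^1\Psi(g)+(r-1)\int_0^1f^{(r)}\,\Phi'(f^{(r)}).
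\]
It remains to note that $\Psi\ge0$ and $s\Phi'(s)\ge\Phi(s)$.
\end{proof}

\begin{proposition}\label{p:proper}
The map $\Gamma$ is proper: $\Gamma^{-1}(K)$ is compact for every compact $K\subset D$.
\end{proposition}

\begin{proof}
Let $(\xx,\ee)\in\Gamma^{-1}(K)$. All bounds below depend only on $K$, $n$, $r$ and $\Phi$. By Corollary~\ref{c:monotone}, $\|f\|_\infty=\max|e_i|$ is bounded.

Let $I$ be a longest interval among the $I_i$, so that $|I|\ge1/n$, and put $M:=\max_I|g|$. By Markov's inequality, $|g|\ge M/2$ on a subinterval of $I$ of some length $\ell=\ell(n,r)>0$. The $r$th difference of $f$ with step $\ell/r$ gives a point $\tau$ of this subinterval with
\[
|f^{(r)}(\tau)|\le(2r/\ell)^r\|f\|_\infty .
\]
Hence $M\le2|\Phi'(f^{(r)}(\tau))|$ is bounded. By Markov's inequality again, all derivatives of $g$ are bounded inside $I$. As $f$ and $f^{(r)}=\psi(g)$ are bounded on $I$, so are the intermediate derivatives of $f$.

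Evaluating $\mathcal H$ inside $I$, we see from Lemma~\ref{l:integral} that $E(\xx,\ee)$ is bounded. The amplitudes are bounded away from zero on $K$, so by Lemma~\ref{l:gaps} the system $\xx$ stays in a compact subset of $S$. Since $X$ is closed in $S\times D$, the assertion follows.
\end{proof}

\section{Unicity of the optimal node system}

\begin{theorem}\label{th:homeo}
The data map $\Gamma:X\to D$ is a homeomorphism.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:cell}, $X$ is a connected manifold of the same dimension as $D$. By Proposition~\ref{p:slide} and invariance of domain, $\Gamma$ is a local homeomorphism, and by Proposition~\ref{p:proper} it is proper. We now use the topological form of Hadamard's theorem (see \cite{Ho}): a proper local homeomorphism between connected manifolds is a covering map, and hence a homeomorphism if the target is simply connected. It applies because $D$ is convex.
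\end{proof}

\begin{theorem}\label{th:main}
Assume \eqref{param}, let $\Phi$ be as in the Introduction, and let $\ee\in D$. For $\xx\in S$ the following are equivalent:
\begin{enumerate}
\item[1)] $\xx$ minimizes $E(\cdot,\ee)$ on $S$;
\item[2)] $\xx$ is a critical point of $E(\cdot,\ee)$;
\item[3)] $f_{\xx,\ee}'(x_i)=0$ for $i=1,\dots,n-1$;
\item[4)] $f_{\xx,\ee}$ is strictly monotone on each $I_i$.
\end{enumerate}
Exactly one node system has these properties, and it depends continuously on $\ee$.
\end{theorem}

\begin{proof}
Clearly 1) implies 2). Conditions 2) and 3) are equivalent by Proposition~\ref{p:derivative} and \eqref{lambda}. Corollary~\ref{c:monotone} shows that 3) implies 4). Conversely, under 4) every inner node is a local extremum point, so 3) holds.

By Theorem~\ref{th:homeo}, exactly one $\xx$ satisfies 3), and it depends continuously on $\ee$. A minimizer exists by Lemma~\ref{l:gaps}, so it must be this system.
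\end{proof}

\begin{corollary}[Solution of the problem of Pinkus]\label{c:pinkus}
Let $n\ge r\ge2$ and $1<p<\infty$, and let $e_0,\dots,e_n$ oscillate. Then \eqref{problem} has exactly one solution $(\xx,f)$. It is the only pair for which $x_0=0$, $x_n=1$, the function $f$ is the minimal interpolant at the nodes $\xx$, and $f$ is strictly monotone between consecutive nodes.
\end{corollary}

\begin{proof}
Let $(\xx,f)$ be admissible in \eqref{problem}. Since $f'$ changes sign at least $n-1\ge r-1$ times, we have $\|f^{(r)}\|_p>0$. Suppose that $\ell:=x_n-x_0<1$. Then $t\mapsto f(x_0+\ell t)$ takes the prescribed values at a node system from $S$, and the norm of its $r$th derivative is at most $\ell^{\,r-1/p}\|f^{(r)}\|_p<\|f^{(r)}\|_p$. So only systems from $S$ need be considered. Now apply Theorem~\ref{th:main} and Lemma~\ref{l:fixed} with $\alpha=\beta=1$ and $\Phi(s)=|s|^p$.
\end{proof}

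\begin{remark}
Suppose only that consecutive data are distinct. Delete each $e_i$ lying between its two neighbors, and assume that at least $r+1$ values remain. The solution for the remaining values takes the deleted ones at uniquely determined points, by strict monotonicity. Hence \eqref{problem} has a unique solution in this case too.
\end{remark}

\begin{remark}
Sections~\ref{s:slide} and~\ref{s:proper} use that the integrand does not depend explicitly on $t$. Without this, uniqueness can fail. Take $r=n=2$, $\alpha=\beta=1$, $\ee=(0,-1,0)$ and the functional $\int w\,(f'')^2$, where $w$ is smooth and positive. By the Cauchy--Schwarz inequality, the minimum for the inner node $x$ is $1/\int_0^1 K(x,t)^2w(t)^{-1}dt$, where $K(x,t)=\min(x,t)(1-\max(x,t))$. The sum $K(x,\frac14)^2+K(x,\frac34)^2$ equals $8/256$ at $x=\frac12$ and $10/256$ at $x=\frac14$. Let $1/w$ be symmetric about $\frac12$ and sufficiently concentrated near $\frac14$ and $\frac34$. Then $x=\frac12$ is not optimal, so by symmetry there are at least two optimal nodes.
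\end{remark}

\section{Majorization and the sandwich property}

We finish with counterparts of the majorization and sandwich results for Lagrange interpolation in \cite{dBP,NRS}.

\begin{theorem}\label{th:major}
Let $(\xx,\ee),(\yy,\ee')\in X$ have amplitudes $d_i$ and $d_i'$. If $d_i\le d_i'$ for all $i$, with at least one strict inequality, then $E(\xx,\ee)<E(\yy,\ee')$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, $E(\xx,\ee)\le E(\yy,\ee)$. By \eqref{convex} and Lemma~\ref{l:signs}~a),
\[
E(\yy,\ee')-E(\yy,\ee)\ge\sum_{i=1}^n\sigma_i\gamma_i(f_{\yy,\ee})\,(d_i'-d_i)>0.\qedhere
\]
\end{proof}

\begin{corollary}[Sandwich property]
Let $\Phi(s)=|s|^p$ with $1<p<\infty$. Every $\yy\in S$ is the optimal node system for some $\ee'\in D$, and the amplitudes $d_i'$ of $\ee'$ are determined by $\yy$ up to a common positive factor. Put $h:=f_{\yy,\ee'}$. If $\yy$ is not optimal for $\ee\in D$, then
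\[
\|h^{(r)}\|_p\,\min_{1\le i\le n}\frac{d_i}{d_i'}\ <\ \min_{\xx\in S}E(\xx,\ee)^{1/p}\ <\ \|h^{(r)}\|_p\,\max_{1\le i\le n}\frac{d_i}{d_i'} .
\]
\end{corollary}

\begin{proof}
The substitutions $f\mapsto cf+c'$ with $c>0$ preserve $X$. They fix the nodes, multiply the amplitudes by $c$, and multiply $L$ by $c^{p-1}$. The first assertion therefore follows from Proposition~\ref{p:cell} and Theorem~\ref{th:main}. If $\yy$ is not optimal for $\ee$, then the ratios $d_i/d_i'$ are not all equal. Apply Theorem~\ref{th:major} to the optimal pair for $\ee$ and to $(\yy,c\,\ee')$, first with $c=\min d_i/d_i'$ and then with $c=\max d_i/d_i'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} \textbf{22} (1991), 1--37.

\bibitem{B} B. D. Bojanov, Uniqueness of the optimal nodes of quadrature formulae, \emph{Math. Comp.} \textbf{36} (1981), 525--546.

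\bibitem{dB} C. de Boor, On ``best'' interpolation, \emph{J. Approx. Theory} \textbf{16} (1976), 28--42.

\bibitem{dBP} C. de Boor and A. Pinkus, Proof of the conjectures of Bernstein and Erd\H os concerning the optimal nodes for polynomial interpolation, \emph{J. Approx. Theory} \textbf{24} (1978), 289--303.

\bibitem{Ho} C.-W. Ho, A note on proper maps, \emph{Proc. Amer. Math. Soc.} \textbf{51} (1975), 237--241.

\bibitem{IU} V. Ivanova and R. Uluchev, Smoothest interpolation with boundary conditions in $W_2^3[a,b]$, \emph{Ann. Sofia Univ. Fac. Math. Inform.} \textbf{106} (2019), 153--174.

\bibitem{Marin} S. P. Marin, An approach to data parametrization in parametric cubic spline interpolation problems, \emph{J. Approx. Theory} \textbf{41} (1984), 64--86.

\bibitem{NRS} B. Nagy, Sz. Gy. R\'ev\'esz and P. Szokol, Conjectures of Bernstein and Erd\H os for weighted Lagrange interpolation with Hermite weight, arXiv:2611.00809 (2026).

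\bibitem{P88} A. Pinkus, On smoothest interpolants, \emph{SIAM J. Math. Anal.} \textbf{19} (1988), 1431--1441.

\bibitem{P97} A. Pinkus, Uniqueness of smoothest interpolants, \emph{East J. Approx.} \textbf{3} (1997), 377--380.

\bibitem{RS} Sz. Gy. R\'ev\'esz and P. Szokol, Conjectures of Bernstein and Erd\H os for weighted Lagrange interpolation on the halfline with exponential weights, arXiv:2606.31677 (2026).

\bibitem{U} R. Uluchev, Smoothest interpolation with free nodes in $W_p^r$, in: \emph{Progress in Approximation Theory} (P. Nevai and A. Pinkus, eds.), Academic Press, 1991.

\bibitem{Z} A. A. Zhensykbaev, Monosplines of minimal norm and the best quadrature formulae, \emph{Russian Math. Surveys} \textbf{36} (1981), no.~4, 121--180.

\end{thebibliography}

\end{document}
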